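\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Col}{Col}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{question}[conjecture]{Question}
\newtheorem{theorem}[conjecture]{Theorem}
\newtheorem{lemma}[conjecture]{Lemma}
\newtheorem{corollary}[conjecture]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[conjecture]{Definition}
\newtheorem{example}[conjecture]{Example}
\newtheorem{remark}[conjecture]{Remark}

\begin{document}
\title[Componentwise linear powers of vertex cover ideals]{Componentwise linear powers of vertex cover ideals of perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J(G)$ be the vertex cover ideal of a finite simple graph $G$. We prove that the possible sets of exponents $k$ for which $J(G)^k$ is componentwise linear are exactly the finite and the cofinite sets. Each such set is attained by an unmixed perfect graph whose componentwise linear powers all have linear quotients. If the set contains $1$, the graph is also vertex decomposable. For unmixed graphs we determine all possible functions $\reg(J(G)^k)$ as well. On the way we solve a problem of Ghosh and Selvaraja: for $m\le n$, the $k$th power of the vertex cover ideal of the $m\times n$ rook graph has linear quotients if and only if $k(n-m)\ge m-1$.
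\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite simple graph with vertex set $V$, and let $S=\mathbb{K}[x_v:v\in V]$ be a polynomial ring over a field $\mathbb{K}$. We write $\N$ for the non-negative integers and $\N_{>0}$ for the positive ones. The \emph{vertex cover ideal} of $G$ is
$$J(G)=\bigcap_{\{u,v\}\in E(G)}\langle x_u,x_v\rangle .$$
By theorems of Eagon and Reiner \cite{ER} and of Herzog and Hibi \cite{HH}, it has a linear resolution exactly when $G$ is Cohen--Macaulay, and it is componentwise linear exactly when $G$ is sequentially Cohen--Macaulay. The latter holds for vertex decomposable graphs, and in particular for chordal graphs \cite{FVT,Wo}. Much of the work on the powers of $J(G)$ has been guided by the following statement from \cite{HHO}.

\begin{conjecture}[Herzog, Hibi and Ohsugi]\label{conj}
If $G$ is chordal, then $J(G)^k$ is componentwise linear for every $k\ge1$.
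\end{conjecture}

Kumar and Kumar \cite{KK} proved this for trees, with the stronger conclusion that all powers have linear quotients. Their proof uses Seyed Fakhari's description \cite{SF} of the polarized symbolic powers, and their theorem was extended to simplicial trees in \cite{BKK}. For a bipartite graph, Selvaraja and Skelton \cite{SS} showed that either all powers are componentwise linear or none is. Further results are surveyed in \cite{HVT}. Behind all of them lies a general question.

\begin{question}\label{question}
Which sets occur as $\{k\in\N_{>0}: J(G)^k\text{ is componentwise linear}\}$? Is the answer more restricted if $G$ is vertex decomposable, Cohen--Macaulay or perfect?
\end{question}

A theorem of Nguyen and Vu \cite{NV} implies that such a set is finite or cofinite. Recently Ghosh and Selvaraja \cite{GS} found that for the $3\times4$ rook graph it contains $2$ but not $1$. They settled several other cases and left open the classification of the powers with linear quotients for rook graphs.

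The regularity of powers raises a parallel problem. If an ideal $I$ is generated in degree $d$, then $\reg(I^k)-kd$ is non-negative and eventually constant \cite{CHT,Ko}. Examples of Sturmfels \cite{St} and Conca \cite{Co} show that it can start at zero and become positive later. Hoa, Nguyen and Trung \cite{HNT} realized many such sequences in quotients of polynomial rings, and conjectured that all of them occur for ideals of positive dimension. See \cite{HNT2} for the analogous problem for the saturation degree.

In this article we answer Question \ref{question} completely. For every finite or cofinite set $A\subset\N_{>0}$ we construct an unmixed perfect graph $G$ such that $J(G)^k$ has linear quotients for $k\in A$ and is not componentwise linear for $k\notin A$. If $1\in A$, then $G$ is vertex decomposable and Cohen--Macaulay (see Theorem \ref{main}). We also prove that every eventually constant sequence of non-negative integers is $\reg(J(G)^k)-kd$ for some unmixed graph (see Theorem \ref{regthm}). For rook graphs we obtain the classification asked for in \cite{GS} (see Theorem \ref{rook}). None of the constructions depends on the field. Our graphs are in general not chordal, and we make no claim about Conjecture \ref{conj} itself.

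The main step is to construct, for each $m$, a graph for which only the $m$th power is not linear. For $m\ge3$, the two perfect matchings of a cycle of length $2m$ produce a non-linear syzygy in all powers from the $m$th on. When $m-1$ such cycles are attached to one clique, the resulting obstruction survives only in the $m$th power. Even cycles were used in a related way by Laso\'n and Micha{\l}ek \cite{LM} to place holes of lattice polytopes at a given height. Writing an arbitrary sequence as a sum of basic ones is the strategy used for depth functions in \cite{HNTT}.

Section \ref{sec2} fixes notation and reduces our problems to shellings of sets of lattice points. Section \ref{sec3} treats rook graphs. Section \ref{sec4} contains the construction from even cycles, and the two main theorems are deduced in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\begin{definition} Let $G$ be a graph.
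\begin{enumerate}[i)]
\item $G$ is \emph{unmixed} if all its maximal independent sets have the same size, denoted by $\alpha(G)$.
\item $G$ is \emph{perfect} if the chromatic number and the clique number agree for every induced subgraph.
\item Adding a \emph{whisker} at a vertex $v$ means adding a new vertex adjacent only to $v$.
\item $G$ is \emph{vertex decomposable} if it has no edges, or if it has a vertex $v$ such that $G\setminus\{v\}$ and $G\setminus N_G[v]$ are vertex decomposable and no independent set of $G\setminus N_G[v]$ is a maximal independent set of $G\setminus\{v\}$. A vertex with the last property is a \emph{shedding vertex}.
\end{enumerate}
\end{definition}

We use the following classical facts (see \cite{Di}). A bipartite multigraph of maximum degree at most $k$ has a proper edge coloring with $k$ colors (K\"onig). Bipartite graphs and line graphs of bipartite multigraphs are perfect. Perfection is preserved by complements, by disjoint unions and by gluing along a clique.

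\begin{definition} Let $I\subset S$ be a monomial ideal.
\begin{enumerate}[i)]
\item $I$ is \emph{componentwise linear} if, for each $j$, the ideal generated by $I_j$ has a linear resolution.
\item $I$ has \emph{linear quotients} if its minimal generators can be listed as $\mu_1,\dots,\mu_s$ so that each $\langle\mu_1,\dots,\mu_{j-1}\rangle:\mu_j$ is generated by variables.
\end{enumerate}
\end{definition}

Linear quotients imply componentwise linearity, and an ideal generated in one degree $d$ is componentwise linear if and only if its regularity is $d$ (see \cite[Section 8.2]{HHbook}). If $G$ is unmixed, then $J(G)$ is generated in degree $d=|V|-\alpha(G)$, and we put
$$e_k(G)=\reg(J(G)^k)-kd .$$
Thus $J(G)^k$ is componentwise linear if and only if $e_k(G)=0$.

\begin{remark}\label{union}
The $k$th power of the vertex cover ideal of a disjoint union $G\sqcup G'$ is the product $J(G)^kJ(G')^k$ of ideals in disjoint sets of variables. Hence $e_k(G\sqcup G')=e_k(G)+e_k(G')$. If both factors have linear quotients, then so does the product, with the lexicographic order on pairs of generators.
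\end{remark}

We order $\N^V$ componentwise. We write $|a|$ for the sum of the entries of $a$ and call it the \emph{size} of $a$. The unit vectors are $\eps_v$, the indicator vector of $F\subset V$ is $\one_F$, and $\one=\one_V$. An \emph{order ideal} is a finite subset of $\N^V$ that is closed under passing to smaller vectors. For an order ideal $M$ and $a\in M$, define the simplicial complex
$$K_a(M)=\{F\subset V: a+\one_F\in M\}.$$
Let $\Col_k(G)$ be the order ideal of all sums $\one_{F_1}+\dots+\one_{F_k}$, where the $F_l$ are independent sets of $G$. For $a\le k\one$, we have $x^{k\one-a}\in J(G)^k$ if and only if $a\in\Col_k(G)$.

The next notion is a version for lattice points of the semi-shellings of \cite{Jo}. Algebraically it corresponds to the mapping cones of \cite{HT}.

\begin{definition} Let $X\subset\N^V$ be finite.
\begin{enumerate}[i)]
\item A \emph{filtration} of $X$ is an ordered partition $X=X_1\sqcup\dots\sqcup X_s$ such that $b\in X_i$, $b'\in X_j$ and $b\le b'$ imply $i\le j$.
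\item An \emph{interval} with \emph{top} $y$ is a set $\{b\le y: b_v=y_v\text{ for all }v\in D\}$, where $D\subset V$.
\item $X$ is \emph{$t$-shellable} if it has a filtration by intervals whose tops have size at least $t$. The empty set is $t$-shellable for every $t$.
\end{enumerate}
\end{definition}

A set with a filtration by $t$-shellable parts is $t$-shellable. Filtrations of $X$ and $X'$ give a filtration of $X\times X'$ by the products of parts, ordered lexicographically. So the product of a $t$-shellable set and a $t'$-shellable set is $(t+t')$-shellable.

\begin{lemma}\label{basic}
Let $G$ be unmixed, and put $\alpha=\alpha(G)$.
\begin{enumerate}[\rm i)]
\item If $\Col_k(G)$ is $t$-shellable, then $e_k(G)\le k\alpha-t$. If $t=k\alpha$, then $J(G)^k$ has linear quotients.
\item If $\widetilde H_{i-1}(K_a(\Col_k(G));\mathbb{K})\ne0$, then $e_k(G)\ge k\alpha-|a|-i$.
\end{enumerate}
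\end{lemma}
\begin{proof}
i) Let $X_j$ be the intervals, with tops $y_j$ and sets $D_j$, and put $\mu_j=x^{k\one-y_j}$. The union $X_1\cup\dots\cup X_j$ is the order ideal generated by $y_1,\dots,y_j$. In particular the $\mu_j$ generate $J(G)^k$. A monomial $x^c\mu_j$ lies in $\langle\mu_1,\dots,\mu_{j-1}\rangle$ if and only if the positive part of $y_j-c$ lies in $X_1\cup\dots\cup X_{j-1}$, that is, outside $X_j$. Hence $\langle\mu_1,\dots,\mu_{j-1}\rangle:\mu_j$ is generated by the $x_v$ with $v\in D_j$ and $(y_j)_v>0$. The corresponding short exact sequences give $\reg(J(G)^k)\le\max_j\deg\mu_j\le k|V|-t$. If $t=k\alpha$, the $\mu_j$ are distinct monomials of the same degree, so they are the minimal generators.

ii) The complex $K_a(\Col_k(G))$ is the upper Koszul complex of $J(G)^k$ in degree $k\one-a$. By \cite[Theorem 1.34]{MS}, $\beta_{i,k\one-a}(J(G)^k)\neq0$.
\end{proof}

Vertices with a whisker behave like parameters, as the following lemma shows.

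\begin{lemma}\label{whisker}
Let $H$ be a graph on $W\sqcup Q$, and let $G$ be obtained by adding a whisker at each vertex of $W$. Assume that $G$ is unmixed with $\alpha(G)=|W|+R$. For $w\in\N^W$ put $M_w=\{b\in\N^Q:(w,b)\in\Col_k(H)\}$.
\begin{enumerate}[\rm i)]
\item If every $M_w$ is $t$-shellable, then $e_k(G)\le Rk-t$. If $t=Rk$, then $J(G)^k$ has linear quotients.
\item If $\widetilde H_{i-1}(K_b(M_w);\mathbb{K})\ne0$, then $e_k(G)\ge Rk-|b|-i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w'$ denote the coordinates of the new vertices. Then $\Col_k(G)$ consists of the triples $(w,w',b)$ with $w'\le k\one-w$ and $b\in M_w$. Filter it by $w$, in order of increasing $|w|$. Each part is the product of $M_w$ and an interval whose top has size $k|W|$. This gives i). For ii), take $a=(w,k\one-w,b)$, so that $K_a(\Col_k(G))=K_b(M_w)$, and apply Lemma \ref{basic}.
\end{proof}

\section{Powers of vertex cover ideals of rook graphs}\label{sec3}

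\noindent{\bf Notation}: Let $r\in\N^R$ and $c\in\N^n$. Denote by $T(r,c)$ the set of $R\times n$ matrices over $\N$ whose row sums are bounded by $r$ and whose column sums are bounded by $c$. Denote by $T_p(r,c)$ the subset of matrices whose first $p$ columns vanish outside the first row.

When all $c_j$ equal $1$, the set $T(r,c)$ is a chessboard complex or a multiple chessboard complex. In that case the next lemma goes back to Ziegler \cite{Zi} and to Joji\'c, Vre\'cica and \v{Z}ivaljevi\'c \cite{JVZ}. We need arbitrary bounds on both sides.

\begin{lemma}\label{board}\hfill
\begin{enumerate}[\rm i)]
\item If $|c|\ge|r|+R-1$ and $c_{p+1}+\dots+c_n\ge|r|+R-2$, then $T_p(r,c)$ is $|r|$-shellable.
\item $T(r,c)$ is always $\min\{|r|,\,|c|-R+1\}$-shellable.
\end{enumerate}
\end{lemma}
\begin{proof}
i) We use induction on $R$. For $R=0$ the set is a point. If $R=1$ and $|c|=|r|$, it is an interval with top $c$. So assume $R\ge1$ and $|c|>|r|$.

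Given $b\in T_p(r,c)$, \emph{complete} its first row as follows. Raise $b_{11},b_{12},\dots$ in this order, each as far as the column bound allows, and stop when the row sum reaches $r_1$. Since $|c|>|r|$, this is possible, and some column of the completed matrix is not full. Let $g$ be the first such column, $h$ the completed first row, and $\sigma$ the submatrix in the rows $i\ge2$ and the columns $j<g$. No entry to the right of column $g$ has been raised.

The matrices with given data $(h,g,\sigma)$ are described by three conditions:
\begin{itemize}
\item the first row is at most $h$, and agrees with $h$ in the columns $j>g$;
\item the submatrix $\sigma$ is the given one;
\item the submatrix in the rows $i\ge2$ and the columns $j\ge\max\{g,p+1\}$ lies in $T(r',c')$.
\end{itemize}
Here $r'_i$ is $r_i$ minus the $i$th row sum of $\sigma$, while $c'_j=c_j-h_j$ for $j>g$, and $c'_g=c_g-h_g-1$ if $g>p$. We have $|r'|=|r|-r_1-|\sigma|$. If $g>p$, then $|c'|=|c|-r_1-|\sigma|-1$. If $g\le p$, then $\sigma=0$ and $|c'|\ge c_{p+1}+\dots+c_n-r_1$. In both cases $|c'|\ge|r'|+R-2$, so $T(r',c')$ is $|r'|$-shellable by induction. Our set is the product of $T(r',c')$ and an interval whose top has size $r_1+|\sigma|$. It is therefore $|r|$-shellable.

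Order the data first by $h$, comparing at the last coordinate where two rows differ, and then by $g$. Break ties arbitrarily. To see that this gives a filtration, increase one entry $b_{ij}$ by $1$ without leaving $T_p(r,c)$. There are four cases.
\begin{itemize}
\item If $i=1$ and $b_{1j}<h_j$, the data do not change.
\item If $i=1$ and $b_{1j}=h_j$, then $j\ge g$. The row $h$ becomes $h+\eps_j-\eps_l$, where $l<j$ is the last column that was raised.
\item If $i\ge2$ and $j<g$, then $h$ becomes $h-\eps_j+\eps_g$.
\item If $i\ge2$ and $j\ge g$, then $h$ does not change. Either $g$ increases or the data do not change.
\end{itemize}
So either the data stay the same or the pair $(h,g)$ strictly increases, as required.

ii) We use induction on $R+|r|$. By i) we may assume that $R\ge1$ and $|c|-R+1\le|r|-1$. Filter $T(r,c)$ by taking first $T(r-\eps_1,c)$, which is omitted if $r_1=0$. Then take the sets $\{h\}\times T((r_2,\dots,r_R),c-h)$, where $h\le c$ and $|h|=r_1$. By induction all these parts are $(|c|-R+1)$-shellable.
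\end{proof}

For $m\le n$ and $n\ge2$, the \emph{rook graph} $G_{m,n}$ has as vertices the cells of an $m\times n$ board. Two cells are adjacent if they share a row or a column. It is the line graph of $K_{m,n}$, so it is perfect, and it is unmixed with $\alpha=m$. The case $k=1$ of the following theorem is due to Garst \cite{Ga} and Ziegler \cite{Zi}. The cases $m=2<n$, and $k=2$ with $m=n$ or $(m,n)\in\{(3,4),(4,5)\}$, are in \cite{GS}.

\begin{theorem}\label{rook}
The following are equivalent:
\begin{enumerate}[\rm i)]
\item $J(G_{m,n})^k$ has linear quotients;
\item $J(G_{m,n})^k$ is componentwise linear;
\item $k(n-m)\ge m-1$.
\end{enumerate}
If they fail, then $1\le e_k(G_{m,n})\le m-1-k(n-m)$.
\end{theorem}
\begin{proof}
By K\"onig's theorem, $\Col_k(G_{m,n})=T(k\one,k\one)$. By Lemma \ref{board}, this set is $\min\{km,kn-m+1\}$-shellable. Lemma \ref{basic} now gives iii)$\Rightarrow$i) and the upper bound. It remains to prove that $e_k\ge1$ when $s=k(n-m)$ is at most $m-2$.

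In this case $n\le 2m-2$, so there are disjoint sets $L,L'$ of $n-m+1$ columns each. Choose $c\le k\one$, supported on $L\cup L'$, with sum $s+1$ on each of $L$ and $L'$. Let $r$ have $s+2$ entries $1$ followed by zeros. The vectors $k\one-r\in\N^m$ and $k\one-c\in\N^n$ both have size $km-s-2$. So they are the row and column sums of a matrix $a$. The complex $K=K_a(\Col_k(G_{m,n}))$ consists of the sets of cells with row counts at most $r$ and column counts at most $c$.

Consider the boundary of the cross-polytope with antipodal pairs $(i,L),(i,L')$ for $1\le i\le s+2$. Remove the facet using only $L$ and the facet using only $L'$, and call the result $\Sigma$. Replacing each column by the set containing it defines a simplicial map $K\to\Sigma$. List the columns of $L$ as $j_1,\dots,j_{s+1}$, with column $j$ repeated $c_j$ times, and list those of $L'$ as $j'_1,\dots,j'_{s+1}$ in the same way. The join of the pairs $\{(i,j_i),(i,j'_i)\}$, $1\le i\le s+1$, is an $s$-sphere in $K$. It maps isomorphically onto an equator separating the two removed facets, and this equator is not a boundary in $\Sigma$. Hence $\widetilde H_s(K;\mathbb{K})\ne0$, and Lemma \ref{basic} gives $e_k\ge km-|a|-(s+1)=1$.
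\end{proof}

We will also apply Lemma \ref{board} with more general conditions on the column sums. For $X\subset\N^U$, let $\Lambda_{R,k}(X)$ be the set of matrices over $\N$, with $R$ rows and with columns indexed by $U$, whose row sums are at most $k$ and whose vector of column sums lies in $X$. A filtration of $X$ induces one of $\Lambda_{R,k}(X)$.

\begin{corollary}\label{lift}
If $X$ is $t$-shellable, then $\Lambda_{R,k}(X)$ is $\min\{Rk,\,t-R+1\}$-shellable.
\end{corollary}
\begin{proof}
We may assume that $X$ is an interval with top $y$ and set $D$. Put $\beta=\sum_{u\in D}y_u$, and partition $\Lambda_{R,k}(X)$ according to the entries in the columns of $D$. Matrices in different parts are incomparable. Each part is the product of a point of size $\beta$ and a set $T(r,c)$ with $|r|=Rk-\beta$ and $|c|=|y|-\beta$. Now apply Lemma \ref{board} ii).
\end{proof}

\section{Powers of vertex cover ideals of graphs built from even cycles}\label{sec4}

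\noindent{\bf Notation}: A \emph{labelled cycle} is a cycle $C$ of even length together with a surjection from $E(C)$ onto a set $U$ of labels, subject to one condition. Let $W_u$ be the set of vertices lying on an edge with label $u$. We require that every edge with both ends in $W_u$ has label $u$. For $m\ge2$, let $Z_m$ be the cycle of length $2m$ in which each edge has its own label.

For $y\in\N^{E(C)}$, let $(\partial y)_v$ be the sum of $y$ over the two edges at $v$. For $w\in\N^{V(C)}$, put
$$Y_k(w)=\{y\in\N^{E(C)}:|y|=k,\ \partial y\ge w\}.$$
Adding up the entries of $y$ over the edges with the same label gives a vector in $\N^U$. Let $M_k(C,w)$ be the order ideal generated by the vectors obtained in this way from $Y_k(w)$.

\smallskip
\noindent{\bf Construction}: Let $1\le R\le N$, and let $C_1,\dots,C_N$ be disjoint labelled cycles with disjoint label sets $U_1,\dots,U_N$. Put
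$$W=\bigcup_jV(C_j),\qquad Q_j=\{1,\dots,R\}\times U_j,\qquad Q=\bigcup_jQ_j .$$
Define a graph $H$ on $W\sqcup Q$ by joining the following pairs of distinct vertices:
\begin{enumerate}[a)]
\item two vertices of the same $C_j$ that are \emph{not} adjacent in $C_j$;
\item $(i,u)$ and $(i',u')$, if $i=i'$ or if both lie in the same $Q_j$;
\item $(i,u)\in Q_j$ and $v\in V(C_j)\setminus W_u$.
\end{enumerate}
Let $G(R;C_1,\dots,C_N)$ be obtained from $H$ by adding a whisker at each vertex of $W$.

\begin{lemma}\label{construction}
Let $G=G(R;C_1,\dots,C_N)$.
\begin{enumerate}[\rm i)]
\item $G$ is unmixed with $\alpha(G)=|W|+R$.
\item For $w=(w_1,\dots,w_N)\in\N^W$, the set $M_w$ of Lemma \ref{whisker} is
$$M_w=\Lambda_{R,k}\big(M_k(C_1,w_1)\times\dots\times M_k(C_N,w_N)\big).$$
\item If each $C_j$ is of the form $Z_m$, then $G$ is perfect.
\item If $R=1$ or $(R,N)=(2,3)$, then $G$ is vertex decomposable.
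\end{enumerate}
\end{lemma}
\begin{proof}
An independent set $F$ meets $V(C_j)$ in a subset of an edge of $C_j$. If $F$ contains $(i,u)\in Q_j$, this edge can be chosen with label $u$. Conversely, an edge with label $u$ together with $(i,u)$ is independent.

i) A maximal independent set $F$ contains exactly one end of each whisker, and at most one vertex of each row of $Q$. Suppose it misses row $i$. Since $R\le N$, it then misses some $Q_j$. If $u$ is the label of an edge containing $F\cap V(C_j)$, then $(i,u)$ can be added to $F$, a contradiction.

ii) Let $(w,b)$ be the sum of $k$ independent sets. The rows of $b$ have sum at most $k$. For each $j$, the $k$ edges of $C_j$ chosen as above add up to an element of $Y_k(w_j)$. Hence the column sums of $b$ on $U_j$ lie in $M_k(C_j,w_j)$.

Conversely, let $b$ lie in the right-hand side. Form the bipartite multigraph with $b_{iu}$ edges, marked $(i,u)$, from $i$ to $j$ for each $(i,u)\in Q_j$. Its degrees are at most $k$, so by K\"onig's theorem $b$ is the sum of $k$ independent sets $F_1,\dots,F_k\subset Q$. For each $j$, choose $y\in Y_k(w_j)$ whose label counts are at least the column sums of $b$ on $U_j$. List the $k$ edges of $y$ so that the $l$th one has label $u$ whenever $F_l$ contains a vertex $(i,u)\in Q_j$. Add the ends of the $l$th edge to $F_l$, for all $j$ and $l$. We obtain $k$ independent sets whose sum is at least $(w,b)$.

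iii) The subgraph on $Q$ is the line graph of a bipartite multigraph. The complement of the subgraph on $V(C_j)\cup Q_j$ is an even cycle with triangles glued along its edges, so this subgraph is perfect too. The graph $G$ arises by gluing these graphs along the cliques $Q_j$ and adding whiskers.

iv) A vertex with a whisker is a shedding vertex. Decompose along the vertices of $W$ until none is left. What remains consists of isolated vertices and the vertices of $Q$ that have no neighbor in some independent set $F\subset W$. The latter form a set $\{1,\dots,R\}\times U'$, where $U'$ meets every $U_j$. If $R=1$, they induce a complete graph. If $(R,N)=(2,3)$, their independence complex is connected and one-dimensional. In both cases they induce a vertex decomposable graph.
\end{proof}

We next describe the sets $Y_k(w)$ for a cycle of length $2m$. Number the vertices $1,\dots,2m$ modulo $2m$, and let edge $i$ be $\{i-1,i\}$. Then $(\partial y)_i=y_i+y_{i+1}$. Let $y_{\rm odd}$ and $y_{\rm even}$ be the indicator vectors of the two perfect matchings.

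\begin{lemma}\label{cycle}
Let $Y=Y_k(w)$ and $M=M_k(Z_m,w)$.
\begin{enumerate}[\rm i)]
\item $M$ has a filtration by sets
$$P(y)=\{b\le y:\ b_i=y_i\text{ for all }i\in D(y),\ \ b_i=y_i\text{ for some }i\in E(y)\},\qquad y\in Y.$$
Here $D(y)$ and $E(y)$ are disjoint subsets of the support of $y$, we have $|E(y)|\le m$, and the last condition is omitted if $E(y)=\emptyset$.
\item $M$ is $(k-m+1)$-shellable. If $k<m$, it is $k$-shellable.
\item Any two elements of $Y$ are joined by a chain in $Y$ in which each step replaces one edge by another, or one perfect matching by the other. Steps of the second kind require $k\ge m$.
\item If $k\ge m$ and $w=\one+(k-m)\partial\eps_1$, then $Y=\{y_{\rm odd}+(k-m)\eps_1,\ y_{\rm even}+(k-m)\eps_1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a vertex $i$ \emph{free} for $y\in Y$ if $(\partial y)_i>w_i$. We use two kinds of moves.
\begin{itemize}
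\item A \emph{short move} applies when $2\le i\le 2m$, $y_i\ge1$ and the vertex $i$ is free. It replaces one copy of edge $i$ by edge $i-1$.
\item A \emph{long move} applies when $j$ is even, $y_j,y_{j+2},\dots,y_{2m}\ge1$, and either $j=2$ or the vertex $j-1$ is free. It replaces one copy of edge $l$ by edge $l+1$ for each $l=j,j+2,\dots,2m$.
\end{itemize}
A short move lowers $\partial y$ only at $i$. A long move lowers it only at $j-1$ if $j\ge4$, and does not change it if $j=2$. So every move stays in $Y$ and increases $y$ lexicographically.

\smallskip
\emph{Claim. If $y'\in Y$ is lexicographically larger than $y$, then some move from $y$ removes only edges $i$ with $y'_i<y_i$.}

Put $\delta=y'-y$. Its entries add up to zero, and its first non-zero entry is positive. If $\delta_i<0$ for a free vertex $i$, use a short move. Otherwise $\delta_i<0$ implies $(\partial\delta)_i\ge0$, that is, $\delta_{i+1}\ge-\delta_i$. Since the entries add up to zero, every positive entry of $\delta$ must then cyclically follow a negative one. Applied to the first non-zero entry, this gives $\delta_1>0$ and $\delta_{2m}<0$. Let $j\ge2$ be the least even number with $\delta_j,\delta_{j+2},\dots,\delta_{2m}<0$. If $j\ge4$, then $\delta_{j-2}\ge0$, so $\delta_{j-1}\le0$. In this case $(\partial\delta)_{j-1}<0$, and the vertex $j-1$ is free. Thus the long move at $j$ applies, and the claim is proved.

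\smallskip
i) List $Y$ in decreasing lexicographic order. Let $P(y)$ consist of the $b\le y$ that lie below no earlier element. These sets form a filtration of $M$. By the claim, a vector $b\le y$ lies in $P(y)$ if and only if every move from $y$ removes some edge $i$ with $b_i=y_i$. Let $D(y)$ be the set of edges removed by short moves. The sets removed by long moves are nested. Let $E(y)$ be the smallest of them if it exists and is disjoint from $D(y)$, and put $E(y)=\emptyset$ otherwise. This gives i).

ii) If $E(y)=\emptyset$, then $P(y)$ is an interval with top $y$. If $E(y)=\{i_1,\dots,i_p\}$, filter $P(y)$ by the least $l$ with $b_{i_l}=y_{i_l}$, in order of decreasing $l$. The parts are intervals with tops $y-\eps_{i_1}-\dots-\eps_{i_{l-1}}$, of size at least $k-m+1$.

Now let $k<m$ and $Y\neq\emptyset$. Since $|w|\le2k$, some entry of $w$ is zero. Renumber the cycle so that $w_{2m}=0$. Whenever a long move applies, the vertex $2m$ is free and $2m\in D(y)$. Hence $E(y)=\emptyset$ for all $y$.

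iii) By the claim, moves lead from any element to the lexicographically largest one. A long move with $j\ge4$ can be carried out one edge at a time, in the order $l=j,j+2,\dots$, without leaving $Y$. A long move with $j=2$ replaces $y_{\rm even}$ by $y_{\rm odd}$.

iv) Here $|w|=2k$, so $\partial y=w$ for all $y\in Y$. The kernel of $\partial$ is generated by $y_{\rm even}-y_{\rm odd}$, and the inequalities $y_2,y_3\ge0$ leave only the two stated solutions.
\end{proof}

We can now construct graphs with exactly one non-linear power. Put
$$G_1=G_{3,4},\qquad G_2=G(2;Z_2,Z_2,Z_2),\qquad G_m=G(1;\underbrace{Z_m,\dots,Z_m}_{m-1})\quad(m\ge3).$$

\begin{theorem}\label{spike}
For every $m\ge1$, the graph $G_m$ is unmixed and perfect, $e_m(G_m)=1$, and $J(G_m)^k$ has linear quotients for all $k\ne m$. For $m\ge2$ it is vertex decomposable.
\end{theorem}
\begin{proof}
For $m=1$ this follows from Theorem \ref{rook}. Let $m\ge2$, and note that $N=Rm-1$ in all cases. By Lemma \ref{construction}, only the statements about powers need proof. Write $M_w=\Lambda_{R,k}(M)$, where $M=\prod_jM_k(Z_m,w_j)$.

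\emph{The lower bound.} Take $k=m$ and $w=\one$. By Lemma \ref{cycle} iv), $K_0(M)$ is the join of $N$ complexes, each a disjoint union of two simplices. For each $j$, choose labels $u_j,u_j'\in U_j$ from different perfect matchings, and a row $\rho_j$, using no row more than $m$ times. The join of the pairs $\{(\rho_j,u_j),(\rho_j,u'_j)\}$ is a sphere in $K_0(M_w)$. The simplicial map $K_0(M_w)\to K_0(M)$ that forgets the rows sends it to a non-zero class in $\widetilde H_{N-1}(K_0(M);\mathbb{K})$. By Lemma \ref{whisker} ii), $e_m(G_m)\ge Rm-N=1$.

By Lemma \ref{whisker} i), it remains to show that every $M_w$ is $Rk$-shellable for $k\ne m$, and $(Rk-1)$-shellable for $k=m$.

\emph{The case $m\ge3$.} By Lemma \ref{cycle} ii), $M$ is $k$-shellable for $k<m$, and it is $(m-1)(k-m+1)$-shellable for all $k$. The last number equals $k-1$ for $k=m$. For $k>m$ it is at least $k$, since
$$(m-1)(k-m+1)-k=(m-2)(k-m)-1 .$$
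Now apply Corollary \ref{lift} with $R=1$.

\emph{The case $m=2$, $k\neq3$.} The set $M$ is $3$-shellable for $k=1$, and it is $3(k-1)$-shellable for all $k$. So for $k=1$ and for $k\ge4$ it is $(2k+1)$-shellable, and Corollary \ref{lift} applies. For $k=2$, each interval in the proof of Lemma \ref{cycle} ii) either has a top of size $2$ or is a single point of size $1$. So $M$ is filtered by intervals $X$ which either have a top of size at least $4$ or are a single point of size $3$. In the first case $\Lambda_{2,2}(X)$ is $3$-shellable by Corollary \ref{lift}. In the second it consists of incomparable points of size $3$.

\emph{The case $m=2$, $k=3$.} Filter $M$ by products $P_1\times P_2\times P_3$ of the sets in Lemma \ref{cycle} i). Let $\widetilde P_j$ be the set of matrices with two rows whose vector of column sums lies in $P_j$. A \emph{board} is a set of such matrices obtained by imposing on each column, independently, one of three conditions:
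\begin{itemize}
\item the column equals a given vector (a \emph{fixed} column);
\item its sum is at most a given bound (a \emph{shared} column);
\item its second entry is zero and its first is at most a given bound (a \emph{private} column).
\end{itemize}
The \emph{weight} of a board is the sum of its fixed entries and its bounds. We claim that $\widetilde P_j$ has a filtration by boards of the following two types.
\begin{enumerate}[(A)]
\item The weight is $3$, and private columns contribute at most $1$ to it.
\item The weight is $2$, no column is private, and the first row has a non-zero fixed entry.
\end{enumerate}
Let $P_j=P(y)$. If $|E(y)|\le1$, then $P_j$ is an interval with top $y$. Specifying the columns whose sums are prescribed splits $\widetilde P_j$ into mutually incomparable boards of type (A). Otherwise $E(y)=\{u,u'\}$. Since $|y|=3$, we may assume that $y_u=1$. Filter $\widetilde P_j$ in three steps:
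\begin{enumerate}[1)]
\item column $u$ is $(1,0)$, and column $u'$ has sum less than $y_{u'}$;
\item column $u$ is $(0,0)$ or $(1,0)$, and column $u'$ has sum $y_{u'}$;
\item column $u$ is $(0,1)$.
\end{enumerate}
Specify again the columns whose sums are prescribed. The first step gives boards of type (B), and the other two give boards of type (A). This proves the claim.

Thus $M_w$ is filtered by products of three boards, cut down by the condition that both row sums are at most $3$. Up to the order of the columns, a non-empty part is the product of a point and a set $T_p(r,c)$, where $r$ is $(3,3)$ minus the row sums of the fixed columns. If one of the three boards has type (A), the total weight is at least $7$, and at least $6$ of it is not private. So Lemma \ref{board} i) applies with $R=2$, and the part is $6$-shellable. If all three have type (B), then $r_1=0$ and $|c|=r_2$. The part is then an interval whose top has size $6$.
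\end{proof}

We also need graphs whose powers stop being linear at a given exponent. For $m\ge6$, let $B_m$ be the cycle of length $2m$ in which the edges $1,2,3,7,8,9$ have label $p$ and all others have label $q$. The two labels form four alternating paths of length at least $3$, so $B_m$ is a labelled cycle.

\begin{theorem}\label{step}\hfill
\begin{enumerate}[\rm i)]
\item Let $m\ge2$ and $G=G(1;Z_m)$. Then $J(G)^k$ has linear quotients for $k<m$, and $e_k(G)=m-1$ for $k\ge m$.
\item Let $m\ge6$ and $G=G(1;B_m)$. Then $J(G)^k$ has linear quotients for $k<m$, and $e_k(G)=1$ for $k\ge m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Here $M_w=M_k(C,w)$, where $C$ is $Z_m$ or $B_m$. We apply Lemma \ref{whisker} throughout.

i) The linear quotients and the upper bound follow from Lemma \ref{cycle} ii). For $k\ge m$, take $w$ as in Lemma \ref{cycle} iv) and $b=(k-m)\eps_1$. Then $K_b(M_w)$ is disconnected, so $e_k(G)\ge k-(k-m)-1=m-1$.

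ii) Let $A_w$ be the set of the numbers of edges with label $p$, counted with multiplicity, in the elements of $Y_k(w)$. Then $M_w\subset\N^2$ is generated by the points $(j,k-j)$ with $j\in A_w$. The matching $y_{\rm odd}$ has four edges with label $p$, and $y_{\rm even}$ has two. By Lemma \ref{cycle} iii), consecutive elements of $A_w$ differ by at most $\gamma$, where $\gamma=1$ for $k<m$ and $\gamma=2$ for $k\ge m$.

Let $j_0=\min A_w$. Filter $M_w$ by taking first all points below $(j_0,k-j_0)$, and then the points with first coordinate $i$, for $i=j_0+1,j_0+2,\dots,\max A_w$. These parts are intervals. The top of the part belonging to $i$ is $(i,k-j)$, where $j$ is the least element of $A_w$ with $j\ge i$. Hence $M_w$ is $(k-\gamma+1)$-shellable.

For $k\ge m$ and $w$ as in Lemma \ref{cycle} iv), we have $A_w=\{j,j+2\}$ with $j=k-m+2$. For $b=(j,k-j-2)$, the complex $K_b(M_w)$ consists of two isolated points. So $e_k(G)\ge1$.
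\end{proof}

\section{Powers of vertex cover ideals with prescribed behavior}\label{sec5}

We now answer Question \ref{question}.

\begin{theorem}\label{main}
For a set $A\subset\N_{>0}$, the following are equivalent.
\begin{enumerate}[\rm i)]
\item There is a graph $G$ such that $J(G)^k$ is componentwise linear if and only if $k\in A$.
\item $A$ is finite or cofinite.
\item There is an unmixed perfect graph $G$ such that, over every field, $J(G)^k$ has linear quotients for $k\in A$ and is not componentwise linear for $k\notin A$.
\end{enumerate}
If these hold and $1\in A$, then the graph in {\rm iii)} can be chosen vertex decomposable, and hence Cohen--Macaulay.
\end{theorem}
\begin{proof}
Clearly iii) implies i). By \cite[Theorem 1.1]{NV}, the linearity defect of the powers of a graded ideal of $S$ is eventually constant. It vanishes exactly for componentwise linear ideals, so i) implies ii).

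Assume ii). If $A$ is cofinite, let $G$ be the disjoint union of one edge and the graphs $G_l$ with $l\notin A$. If $A$ is finite, choose $m\ge2$ larger than all elements of $A$. Let $G$ be the disjoint union of $G(1;Z_m)$ and the graphs $G_l$ with $l<m$ and $l\notin A$. Then iii) follows from Lemma \ref{construction}, Theorems \ref{spike} and \ref{step}, and Remark \ref{union}.

If $1\in A$, then $G_1$ is not used, so all the pieces are vertex decomposable. Hence so is their disjoint union (see \cite{Wo}).
\end{proof}

\begin{example}
The graph $G_2$ has $48$ vertices, and $G_m$ has $6m(m-1)$ vertices for $m\ge3$. So $G_3$ is a perfect, vertex decomposable, Cohen--Macaulay graph on $36$ vertices for which every power of the vertex cover ideal has linear quotients, except the cube. In particular, within this class of graphs, no fixed number of initial powers decides whether all powers are componentwise linear.
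\end{example}

\begin{remark}
The Rees algebra of the vertex cover ideal of a perfect graph is normal \cite{Vi}. Hence all the powers in Theorem \ref{main} iii) are integrally closed.
\end{remark}

The same graphs, together with $G(1;B_m)$, determine the possible regularity functions. In particular, all the sequences in the conjecture of \cite{HNT} recalled in the introduction occur for vertex cover ideals.

\begin{theorem}\label{regthm}
A sequence $(e_k)_{k\ge1}$ of non-negative integers equals $(e_k(G))_{k\ge1}$ for some unmixed graph $G$ if and only if it is eventually constant. In that case, for every sufficiently large $d$ there is an unmixed graph $G$, with minimal vertex covers of size $d$, such that over every field
$$\reg(J(G)^k)=dk+e_k\qquad\text{for all }k\ge1,$$
and $J(G)^k$ has linear quotients whenever $e_k=0$. The graph is vertex decomposable if $e_1=0$, and it is perfect if $e_k=0$ for large $k$.
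\end{theorem}
\begin{proof}
The condition is necessary by \cite{CHT,Ko}. Conversely, choose $m\ge6$ such that $e_k=e_m$ for all $k\ge m$. Take the disjoint union of $e_m$ copies of $G(1;B_m)$, of $e_l$ copies of $G_l$ for each $l<m$, and of a positive number of single edges. Each single edge raises $d$ by one, and all powers of its vertex cover ideal have linear quotients. The assertions now follow from Lemma \ref{construction}, Theorems \ref{spike} and \ref{step}, and Remark \ref{union}.
\end{proof}

\end{document}
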